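\documentclass{amsart}
\title[A short proof of Kameko's theorem]{A short proof of Kameko's theorem on Milnor operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sq}{\mathrm{Sq}}

\begin{document}

\begin{abstract}
Kameko found a nonzero class of degree $13$, in the mod $2$ cohomology of the classifying space of a connected Lie group, that is killed by every higher Milnor operation. We give a short proof of his theorem, without spectral sequences or Dickson invariants. The class is detected by three commuting elements of the group.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Let $p$ be a prime. Kono and Yagita \cite{KY} computed the Brown-Peterson cohomology of the classifying spaces of several compact Lie groups and found it to be concentrated in even degrees. In the Atiyah-Hirzebruch spectral sequence, the Milnor operations $Q_m$ give differentials that remove classes of odd degree. Their computations led them to the following conjecture.

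\begin{conjecture}[Kono and Yagita, Conjecture 5 in \cite{KY}]\label{conjecture:1.1}
If $K$ is a compact connected Lie group and $x\in H^*(BK;\mathbb{Z}/p)$ is a nonzero class of odd degree, then $Q_mx\neq 0$ for all sufficiently large $m$.
\end{conjecture}

Vavpeti\v{c} and Viruel \cite{VV} proved this for $PU(p)$ with $p$ odd. Kameko \cite{Ka2} disproved it for $p=2$ with the following group. Let $Sp(1)$ be the group of unit quaternions, and put
\[
\Gamma_2=\{(\varepsilon_1,\varepsilon_2,\varepsilon_3)\in\{\pm1\}^3 \mid \varepsilon_1\varepsilon_2\varepsilon_3=1\},
\qquad G=Sp(1)^3/\Gamma_2.
\]
Thus $\Gamma_2$ is generated by $(-1,-1,1)$ and $(-1,1,-1)$.

\begin{theorem}[Kameko, Theorem 1.4 in \cite{Ka2}]\label{theorem:1.2}
There is a nonzero class $x_{13}\in H^{13}(BG;\mathbb{Z}/2)$ such that $Q_mx_{13}=0$ for every $m\geq 1$.
\end{theorem}

The proof in \cite{Ka2} has two main parts. One shows that a power of $w_3$ divides $Q_mQ_1w_2$ in the cohomology of $BSO(3)$, by means of a recursion for $Q_m$ whose coefficients are Dickson invariants. The other follows \cite{Ka1} in computing the Leray-Serre spectral sequence of $B\mathbb{Z}/2\to BG\to BSO(3)^3$, and then finds monomial bases in the resulting ring to see that $x_{13}\neq0$.

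In this paper, we replace the first part by a count of degrees, and the second by a pullback along one explicit map
\[
\mathbb{R}P^\infty\times\mathbb{R}P^\infty\times S^1\to BG.
\]
The class $x_{13}$, the reduction to a divisibility statement, and the relations in the proof of Proposition~\ref{proposition:3.1} are Kameko's. However, we only need to know that these relations hold, and never that they generate all relations. The idea of detecting nilpotent classes on subgroups that are not elementary abelian is also known. Henn, Lannes and Schwartz \cite{HLS} give a general theory using centralizers, and Fan \cite{Fan} detects such a class on an abelian subgroup of $PU(p^2)$. Our proof uses no result from the papers cited so far.

Section~\ref{section:2} contains the divisibility statement for $BSO(3)$. In Section~\ref{section:3}, we obtain Theorem~\ref{theorem:1.2} as Proposition~\ref{proposition:3.4}. From now on, cohomology has coefficients in $\mathbb{Z}/2$.

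\section{Milnor operations}\label{section:2}

We first list the standard facts that we use. The Milnor operation $Q_m$ raises degree by $2^{m+1}-1$, and $Q_1=\Sq^2\Sq^1+\Sq^1\Sq^2$. These operations are derivations, they commute with one another, and $Q_mQ_m=0$; see \cite{Mi}. In particular,
\[
Q_m(y^2z)=y^2Q_mz.
\]
We have $H^*(BSO(3))=\mathbb{Z}/2[w_2,w_3]$, and the Wu formula \cite{MS} gives
\[
\Sq^1w_2=w_3,\qquad \Sq^1w_3=0,\qquad \Sq^2w_3=w_2w_3.
\]
Hence $Q_1w_2=w_2w_3$ and $Q_1w_3=w_3^2$.

\begin{lemma}\label{lemma:2.1}
For every $m\geq1$, the class $Q_mQ_1w_2$ is divisible by $w_3^3$.
\end{lemma}

\begin{proof}
The degree of $Q_mw_2$ is $2^{m+1}+1$. In a monomial of this degree the exponent of $w_3$ is odd, and it equals $1$ only for $w_2^{2^m-1}w_3=w_2^{2^m-2}Q_1w_2$. Thus
\[
Q_mw_2=\lambda\, w_2^{2^m-2}Q_1w_2+w_3^3h
\]
for some $\lambda\in\mathbb{Z}/2$ and some polynomial $h$. The first term is killed by $Q_1$, because $w_2^{2^m-2}$ is a square and $Q_1Q_1=0$. Therefore
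\[
Q_mQ_1w_2=Q_1Q_mw_2=Q_1(w_3^3h)=w_3^3(w_3h+Q_1h).\qedhere
\]
\end{proof}

\section{The nonzero odd degree element}\label{section:3}

Let $p_1,p_2,p_3\colon G\to Sp(1)/\{\pm1\}=SO(3)$ be the three projections, where $Sp(1)$ acts by conjugation on the imaginary quaternions. In $H^*(BG)$, write $a,b,c$ for the pullbacks of $w_2$ along $Bp_1,Bp_2,Bp_3$, and $\alpha,\beta,\gamma$ for the corresponding pullbacks of $w_3$.

The vanishing of $Q_mx_{13}$ will follow from a single relation.

\begin{proposition}\label{proposition:3.1}
In $H^*(BG)$, we have $a+b+c=0$, and consequently
\[
\alpha^3bc=0.
\]
\end{proposition}

\begin{proof}
For a connected Lie group $K$, the Hurewicz theorem gives a natural isomorphism $H^2(BK)\cong\mathrm{Hom}(\pi_1K,\mathbb{Z}/2)$. Under it, $w_2$ is the nontrivial character of $\pi_1SO(3)=\{\pm1\}$, so $a,b,c$ are the three coordinate characters of $\pi_1G=\Gamma_2$. By the definition of $\Gamma_2$, we get $a+b+c=0$.

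Applying $\Sq^1$ gives $\alpha+\beta+\gamma=0$. Applying $\Sq^2$ to this gives
\[
0=a\alpha+b\beta+(a+b)(\alpha+\beta)=a\beta+b\alpha.
\]
So $b\alpha=a\beta$, and by symmetry $c\alpha=a\gamma$. By the Cartan formula,
\[
0=\Sq^4(a\beta+b\alpha)=(a^2b\beta+\alpha\beta^2)+(ab^2\alpha+\alpha^2\beta)=ab(a\beta+b\alpha)+\alpha\beta\gamma.
\]
Hence $\alpha\beta\gamma=0$, and $\alpha^3bc=\alpha(b\alpha)(c\alpha)=a^2\alpha\beta\gamma=0$.
\end{proof}

To see that $x_{13}$ is nonzero, we use the elements
\[
g_1=(i,1,i),\qquad g_2=(1,i,i),\qquad g_3=(j,j,j)
\]
of $Sp(1)^3$, where $i,j$ are the usual anticommuting unit quaternions. We have $[g_1,g_2]=1$ and
\[
g_1^2=[g_1,g_3]=(-1,1,-1)\in\Gamma_2,\qquad g_2^2=[g_2,g_3]=(1,-1,-1)\in\Gamma_2.
\]
Therefore $g_1,g_2,g_3$ define a homomorphism
\[
\rho\colon A=\mathbb{Z}/2\times\mathbb{Z}/2\times\mathbb{Z}\to G,\qquad
\rho(k,l,n)=(i^kj^n,\ i^lj^n,\ i^{k+l}j^n)\,\Gamma_2.
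\]
Since $BA=\mathbb{R}P^\infty\times\mathbb{R}P^\infty\times S^1$, we have
\[
H^*(BA)=\mathbb{Z}/2[u,v,t]/(t^2),
\]
where $u,v,t\in H^1(BA)=\mathrm{Hom}(A,\mathbb{Z}/2)$ send $(k,l,n)$ to $k,l,n$ modulo $2$, respectively.

\begin{proposition}\label{proposition:3.2}
The homomorphism $B\rho^*$ sends the pairs $(a,\alpha)$, $(b,\beta)$, $(c,\gamma)$ to
\[
(s^2+ts,\ ts^2)
\]
with $s=u$, $v$, $u+v$, respectively.
\end{proposition}

\begin{proof}
Conjugation by $i^kj^n$ multiplies $i$, $j$, $ij$ by $(-1)^n$, $(-1)^k$, $(-1)^{k+n}$, respectively. So $p_1\rho$ is a sum of three one-dimensional real representations, with first Stiefel-Whitney classes $t$, $s$, $s+t$, where $s=u$. The same holds for $p_2\rho$ with $s=v$ and for $p_3\rho$ with $s=u+v$. As $t^2=0$, the total Stiefel-Whitney class is in each case
\[
(1+t)(1+s)(1+s+t)=1+(s^2+ts)+ts^2.\qedhere
\]
\end{proof}

\begin{remark}\label{remark:3.3}
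The image of $g_3$ in $G$ has order $4$, and an elementary abelian subgroup would not serve our purpose. Indeed, $x_{13}$ will be a multiple of $\alpha bc$, so it is nilpotent by Proposition~\ref{proposition:3.1} and restricts to zero on every elementary abelian $2$-subgroup. Note also that $B\rho^*\alpha=tB\rho^*a$ and $B\rho^*\beta=tB\rho^*b$. Thus $B\rho$ realizes, modulo $t^2$, the algebraic substitution $w_3\mapsto tw_2$ that Kameko uses to study his quotient rings in \cite{Ka1,Ka2}.
\end{remark}

\begin{proposition}\label{proposition:3.4}
The class
\[
x_{13}=b^2c^2\,Q_1a=a\alpha b^2c^2\in H^{13}(BG)
\]
is nonzero, and $Q_mx_{13}=0$ for every $m\geq1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{proposition:3.2} and $t^2=0$, the homomorphism $B\rho^*$ sends $a\alpha$, $b^2$, $c^2$ to $tu^4$, $v^4$, $(u+v)^4$, respectively. Hence
\[
B\rho^*x_{13}=t\,u^4v^4(u+v)^4\neq0.
\]
For $m\geq1$, we have $Q_mx_{13}=b^2c^2\,Q_mQ_1a$. By Lemma~\ref{lemma:2.1}, this is a multiple of $\alpha^3b^2c^2$, which is zero by Proposition~\ref{proposition:3.1}.
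\end{proof}

\end{document}
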